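\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathsf{Re}\,}
\newcommand{\im}{\mathsf{Im}\,}

\begin{document}
\title[An elementary proof of local solvability]{An elementary proof of the
local solvability of a class of degenerate second order operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Federico and
Parmeggiani on the local solvability of degenerate operators of mixed type,
with all the gains of smoothness it asserts. The basic a priori estimate
follows from one commutator identity and the Cauchy--Schwarz inequality. The
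Fefferman--Phong and Melin inequalities are not used, and one of the three
standing hypotheses of the theorem turns out to be superfluous. The sharp
subelliptic estimate responsible for the gains is proved directly.
\end{abstract}
\maketitle

\section{Introduction}\label{secIntro}

Let $\Omega\subset\R^n$ be open. This paper is concerned with the operators of
\textit{mixed type}
\begin{equation}\label{eqP1}
P=\sum_{j=1}^NX_j^*fX_j+X_{N+1}+iX_0+a_0
\end{equation}
and, more briefly, with those of \textit{Schr\"odinger type}
\begin{equation}\label{eqP2}
P=\sum_{j=1}^NX_j^*f_jX_j+X_{N+1}+a_0,
\end{equation}
both introduced by Federico and Parmeggiani in \cite{FP2}. Here
\begin{itemize}
\item $iX_0,\ldots,iX_{N+1}$ are smooth real vector fields on $\Omega$, except
that in \eqref{eqP2} the fields $iX_1,\ldots,iX_N$ may be complex;
\item $f,f_1,\ldots,f_N\in C^\infty(\Omega;\R)$ and
$a_0\in C^\infty(\Omega;\mathbb{C})$;
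\item the set $S=f^{-1}(0)$ is not empty, and $df\neq0$ on $S$.
\end{itemize}

The principal symbol of \eqref{eqP1} changes sign with $f$, and solvability
at $S$ depends on the first order part, as Kannai's example \cite{Ka} shows.
The class grew out of the one studied by Colombini, Cordaro and Pernazza
\cite{CCP}, and the case $X_{N+1}=0$ was treated in \cite{FP1} (see also the
survey \cite{F1}). The main result of \cite{FP2}, Theorem 2.5 there, gives
local solvability at $S$ under three hypotheses (HM1)--(HM3), with a gain of
$0$, $1/2$, $1/r$ or $1$ derivatives according to the geometry of
$X_0,\ldots,X_N$. Its proof pairs $P^*u$ with $-iX_0u$ and applies the
Fefferman--Phong inequality \cite{FePh} to two auxiliary operators. The
fractional gains are then drawn from the sharp Melin inequality and from the
subelliptic estimate of Rothschild and Stein \cite{RS}.

We prove that theorem without quoting any of these inequalities. There are
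three simplifications.
\begin{itemize}
\item An inequality between squares of symbols of real vector fields can be
evaluated at $\xi=d\,\re u$ and at $\xi=d\,\im u$. It then becomes a
\textit{pointwise} inequality for $u$. This replaces the Fefferman--Phong
inequality.
\item We use the symmetric part of $X_0$ instead of $X_0$. The computation
reduces to one identity with one small parameter, and the term that (HM3) was
meant to control does not occur.
\item The three positive gains are cases of a single subelliptic estimate,
which can be proved by Taylor's formula and a dyadic decomposition.
\end{itemize}

The tools themselves are classical. The idea of commuting with $X_0$ and then
absorbing the errors by a Poincar\'e inequality is that of \cite{FP1,FP2}. The
closest argument to ours is Federico's \cite{F2}. She allows several
functions $f_j$, assumes $[X_0,X_j]=0$ for $1\leq j\leq N$, and makes $X_0$
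symmetric by straightening it. She needs no analogue of (HM3), but still relies
on the Fefferman--Phong inequality. That the Melin-type hypothesis amounts to
H\"ormander's condition of step two is noted in \cite{F1}. The subelliptic
estimate is due to H\"ormander \cite{H1} for exponents below $1/r$, and to
Rothschild and Stein \cite{RS} for the exponent $1/r$; see also \cite{BCN}.
Our proof of it uses commutators of flows, as in \cite{H1,NSW}, and is in the
spirit of ter Elst and Robinson \cite{ER}, who reached the exponent $1/r$
without the lifting theory of \cite{RS}. We claim only the short arrangement
of that proof.

We use the notion of solvability of \cite{FP1,FP2}.

\begin{definition}\label{defSolv}
The operator $P$ is \textit{$H^{-s}$ to $L^2$ locally solvable at $x_0$} if
$x_0$ is interior to a compact $K\subset\Omega$ with the following property:
for every $v\in H^{-s}_{\mathrm{loc}}(\Omega)$, some
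$u\in L^2_{\mathrm{loc}}(\Omega)$ satisfies $Pu=v$ in the interior of $K$.
\end{definition}

Throughout, $D=-i\partial$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$,
$\|u\|_s=\|\langle D\rangle^su\|_{L^2}$, and $(\cdot,\cdot)$ is the $L^2$
product. The letter $C$ denotes constants that may change from line to line.
To obtain the solvability in Definition \ref{defSolv} it suffices to find an
open ball $U\Subset\Omega$ centered at $x_0$ such that
\begin{equation}\label{eqSolv}
\|\varphi\|_s\leq C\|P^*\varphi\|_0,\qquad\forall\varphi\in C_0^\infty(U).
\end{equation}
Indeed, $P^*\varphi\mapsto(\varphi,v)$ is then a well-defined bounded linear
form on a subspace of $L^2(U)$. By the Hahn--Banach and Riesz theorems it is
represented by some $u\in L^2(U)$, which solves $Pu=v$ in $U$ and which we
extend by zero.

The paper is arranged as follows. Section \ref{secMixed} contains the main
theorem and its proof, except for the subelliptic estimate, which is proved in
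Section \ref{secSub}. Section \ref{secEx} gives examples in which (HM3) fails.
In Section \ref{secSchr} we recover, in a few lines, the theorem of \cite{FP2}
on the operators \eqref{eqP2}.

\section{The mixed-type case}\label{secMixed}

Let $P$ be as in \eqref{eqP1}. The symbols $X_j(x,\xi)$ are real and linear in
$\xi$, and $X_j^*-X_j$ is multiplication by a smooth function. We assume:
\begin{itemize}
\item[(HM1)] $iX_0f>0$ on $S$;
\item[(HM2)] each $x_0\in S$ has a compact neighborhood $K\subset\Omega$ on
which, for some constant $C_K$ and all $1\leq j\leq N+1$,
$$\{X_0,X_j\}(x,\xi)^2\leq C_K\sum_{k=0}^NX_k(x,\xi)^2,\qquad
\forall(x,\xi)\in K\times\R^n.$$
\end{itemize}
We do \textit{not} assume hypothesis (HM3) of \cite{FP2}, which asks that the
square of $\mathrm{div}(iX_0)(x)\,X_{N+1}(x,\xi)$ obey the same bound.

Let $\Sigma_{x_0}$ be the set of $\rho=(x_0,\xi)$, $\xi\neq0$, at which the
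symbols $X_0,\ldots,X_N$ all vanish.

\begin{definition}
Hypothesis (HM4) holds at $x_0$ if $\mathrm{Tr}^+F(\rho)>0$ for every
$\rho\in\Sigma_{x_0}$. Here $F(\rho)$ is the Hamilton map of
$\sum_{j=0}^NX_j(x,\xi)^2$ at $\rho$, which in terms of the Hamilton fields
$H_{X_j}$ at $\rho$ is given by
\begin{equation}\label{eqF}
F(\rho)w=\sum_{j=0}^NdX_j(w)\,H_{X_j},
\end{equation}
and $\mathrm{Tr}^+F(\rho)$ is the sum, with multiplicities, of the $\mu>0$
for which $i\mu$ is an eigenvalue of $F(\rho)$ (see \cite{H2}).
\end{definition}

\begin{definition}
Let $\mathscr{L}_r(x_0)$ be the span at $x_0$ of the commutators of length at
most $r$ of $iX_0,\ldots,iX_N$, the fields themselves having length one.
Hypothesis (HM5) holds at $x_0$, with the integer $r\geq1$, if
$\mathscr{L}_r(x_0)=\R^n$.
\end{definition}

In \cite{FP2} these two hypotheses also include $\Sigma_{x_0}\neq\emptyset$,
which will play no role.

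\begin{theorem}\label{thmMixed}
Let $P$ be of the form \eqref{eqP1} and satisfy {\rm(HM1)} and {\rm(HM2)}, and
let $x_0\in S$. Then $P$ is $H^{-s}$ to $L^2$ locally solvable at $x_0$ with
\begin{itemize}
\item[(i)] $s=0$ in every case;
\item[(ii)] $s=1/2$ if {\rm(HM4)} holds at $x_0$;
\item[(iii)] $s=1/r$ if {\rm(HM5)} holds at $x_0$ with the integer $r$;
\item[(iv)] $s=1$ if $\Sigma_{x_0}=\emptyset$.
\end{itemize}
\end{theorem}

The theorem rests on the following estimate.

\begin{proposition}\label{propKey}
Assume {\rm(HM1)} and {\rm(HM2)}, and let $x_0\in S$. There is an open ball
$U\Subset\Omega$ centered at $x_0$ such that
\begin{equation}\label{eqKey}
\sum_{j=0}^N\|X_ju\|_0^2+\|u\|_0^2\leq C\|P^*u\|_0^2,\qquad
\forall u\in C_0^\infty(U).
\end{equation}
\end{proposition}

We shall use the Poincar\'e inequality in its familiar commutator form.

\begin{lemma}\label{lemPoinc}
Let $L=L^*$ be a differential operator on an open set $U$, and let
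$g\in C^\infty(U;\R)$ satisfy $|g|\leq\delta$. If $i[L,g]$ is multiplication by
a function $\geq c>0$, then $\|u\|_0\leq(2\delta/c)\|Lu\|_0$ for all
$u\in C_0^\infty(U)$.
\end{lemma}

\begin{proof}
We have
$c\|u\|_0^2\leq(i[L,g]u,u)=2\,\im(Lu,gu)\leq2\delta\|Lu\|_0\|u\|_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propKey}]
Fix a compact neighborhood $K$ of $x_0$ on which (HM2) holds and
$iX_0f\geq c$, with $0<c\leq1$. Given $0<\delta\leq1$, let $U\subset K$ be an
open ball centered at $x_0$ on which $|f|\leq\delta$, and let
$u\in C_0^\infty(U)$. The constants below do not depend on $\delta$.

Write $P^*=A-iB+b$, where
$$A=\sum_{j=1}^NX_j^*fX_j+\frac12(X_{N+1}+X_{N+1}^*),\qquad
B=\frac12(X_0+X_0^*)$$
are symmetric and $b$ is a smooth function. Put
$$E^2=\|Bu\|_0^2+\sum_{j=1}^N\|X_ju\|_0^2+\|u\|_0^2,\qquad E\geq0.$$
As $B-X_0$ is a function, $E^2$ is comparable to the left-hand side of
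\eqref{eqKey}. Moreover $i[B,f]=iX_0f\geq c$, so Lemma \ref{lemPoinc} gives
\begin{equation}\label{eqSmall}
\|u\|_0\leq C\delta E.
\end{equation}

Let $Z_j=i[B,X_j]$ for $1\leq j\leq N+1$. This operator is the sum of
$\{X_0,X_j\}(x,D)$ and a smooth function. For any real symbol $X(x,\xi)$ that
is linear in $\xi$ we have
$$|X(x,D)u(x)|^2=X\bigl(x,d\,\re u(x)\bigr)^2+X\bigl(x,d\,\im u(x)\bigr)^2.$$
Hence (HM2) implies $|\{X_0,X_j\}(x,D)u|^2\leq C_K\sum_{k=0}^N|X_ku|^2$ at
every point, and therefore
\begin{equation}\label{eqZ}
\|Z_ju\|_0\leq CE,\qquad1\leq j\leq N+1.
\end{equation}

Now $(A+iB)(A-iB)=A^2+B^2+i[B,A]$. Expanding $i[B,A]$ by the Leibniz rule,
and noting that $i[B,X_j^*]=Z_j^*$, we obtain the identity
\begin{equation}\label{eqId}
\begin{split}
\|(A-iB)u\|_0^2={}&\|Au\|_0^2+\|Bu\|_0^2
+\sum_{j=1}^N\bigl((iX_0f)X_ju,X_ju\bigr)\\
&+2\sum_{j=1}^N\re(fX_ju,Z_ju)+\re(Z_{N+1}u,u).
\end{split}
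\end{equation}
The first line of the right-hand side is at least $c(E^2-\|u\|_0^2)$. By
\eqref{eqZ}, the second is at most $C\delta E^2+CE\|u\|_0$ in absolute value.
Using \eqref{eqSmall} we conclude that
$$(c-C\delta)E^2\leq\|(A-iB)u\|_0^2\leq2\|P^*u\|_0^2+C\delta^2E^2,$$
and \eqref{eqKey} follows once $\delta$ is small enough.
\end{proof}

The gains of smoothness come from the next estimate, which concerns vector
fields only.

\begin{proposition}[Rothschild--Stein]\label{propSub}
Let $Y_1,\ldots,Y_m$ be smooth real vector fields near $x_0\in\R^n$ whose
commutators of length at most $r$ span $\R^n$ at $x_0$. Then $x_0$ has an open
neighborhood $V$ such that
\begin{equation}\label{eqSub}
\|u\|_{1/r}^2\leq C\Bigl(\sum_{j=1}^m\|Y_ju\|_0^2+\|u\|_0^2\Bigr),\qquad
\forall u\in C_0^\infty(V).
\end{equation}
\end{proposition}

A proof is given in Section \ref{secSub}.

\begin{proof}[Proof of Theorem \ref{thmMixed}]
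Estimate \eqref{eqKey} contains \eqref{eqSolv} with $s=0$, which proves (i).
If $\mathscr{L}_r(x_0)=\R^n$, then \eqref{eqKey} and \eqref{eqSub} give
\eqref{eqSolv} with $s=1/r$ on a smaller ball. This proves (iii). It also
proves (iv), since $\Sigma_{x_0}=\emptyset$ means that
$\mathscr{L}_1(x_0)=\R^n$.

For (ii) it remains to see that (HM4) forces $\mathscr{L}_2(x_0)=\R^n$.
Otherwise some $\xi\neq0$ annihilates $\mathscr{L}_2(x_0)$. Then
$\rho=(x_0,\xi)\in\Sigma_{x_0}$, and $dX_j(H_{X_k})=\{X_k,X_j\}(\rho)=0$ for
$0\leq j,k\leq N$. By \eqref{eqF} we get $F(\rho)^2=0$, whence
$\mathrm{Tr}^+F(\rho)=0$, contrary to (HM4).
\end{proof}

\begin{remark}
If $P^*u$ is paired with $-iX_0u$ rather than with $-iBu$, the difference
$X_0-B=\frac i2\,\mathrm{div}(iX_0)$ produces the term
$\re(\mathrm{div}(iX_0)X_{N+1}u,u)$. This is the origin of (HM3) in
\cite{FP2}. In \eqref{eqId}, apart from the square $\|Au\|_0^2$, the operator
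$X_{N+1}$ enters only through its commutator with $B$.
\end{remark}

\section{The subelliptic estimate}\label{secSub}

In this section we prove Proposition \ref{propSub}. We first make the fields
global. Choose real $\chi,\psi\in C_0^\infty(\R^n)$, supported where the $Y_j$
are defined and the spanning condition holds, with $\psi=1$ on an open
neighborhood $V$ of $x_0$ and $\chi=1$ near $\mathrm{supp}\,\psi$. Replace the
given system by
$$\chi Y_1,\ldots,\chi Y_m,\quad(1-\psi)\partial_1,\ldots,(1-\psi)\partial_n,$$
and call the new fields $Y_j$ again. On $C_0^\infty(V)$ this does not change
\eqref{eqSub}. The new fields are constant outside a compact set, and their
finitely many commutators $W$ of length at most $r$ span $\R^n$ at every point.
By compactness $|\nabla u|^2\leq C\sum_W|Wu|^2$ pointwise, so that
\begin{equation}\label{eqEll}
\|u\|_1\leq C\Bigl(\sum_W\|Wu\|_0+\|u\|_0\Bigr).
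\end{equation}
Set $\mathcal{E}(u)=(\sum_j\|Y_ju\|_0^2+\|u\|_0^2)^{1/2}$. We shall show that
$\|u\|_{1/r}\leq C\mathcal{E}(u)$ for all $u$ in the Schwartz space
$\mathscr{S}$.

\begin{lemma}\label{lemFlow}
There are $C_0,h_0>0$ such that, for $0<h\leq h_0$ and $u\in\mathscr{S}$,
$$\|u\|_1\leq C_0\bigl(h^{1/r-1}\mathcal{E}(u)+h\|u\|_2\bigr).$$
\end{lemma}

\begin{proof}
Let $e^{tY}u=u\circ\exp(tY)$, and call a \textit{word} any fixed finite
product $G_t$ of operators $e^{\pm tY_j}$, where $|t|\leq1$. Then
$G_tu=u\circ\Phi_t$, where $\Phi_t$ is a diffeomorphism that depends smoothly
on $t$ and is a translation outside a fixed compact set. In particular $G_t$
is bounded on $L^2$, uniformly in $t$. From
$e^{tY}u-u=\int_0^te^{\tau Y}Yu\,d\tau$ and $GH-1=G(H-1)+(G-1)$ we get, for
every word,
\begin{equation}\label{eqWord}
\|G_tu-u\|_0\leq C|t|\,\mathcal{E}(u).
\end{equation}

The Taylor series of a word at $t=0$ is the product of the formal series
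$\sum_p(\pm tY_j)^p/p!$ of its factors. If two words have the series
$G=1+t^kW+O(t^{k+1})$ and $H=1+t^lW'+O(t^{l+1})$, then
$$GHG^{-1}H^{-1}=1+[G-1,H-1]\,G^{-1}H^{-1}=1+t^{k+l}[W,W']+O(t^{k+l+1}).$$
By induction, each commutator $W$ of length $k\leq r$ has a word with series
$1+t^kW+O(t^{k+1})$. Applying this word to the coordinate functions, we find
$$\Phi_t(x)=x+\theta_t(x),\qquad\theta_t(x)=t^kW(x)+t^{k+1}R(t,x),$$
with $R$ smooth and independent of $x$ for large $|x|$. For small $t>0$ the
differential of $\theta_t$ has norm at most $1/2$. The maps
$x\mapsto x+\sigma\theta_t(x)$, $0\leq\sigma\leq1$, are then injective, with
Jacobian at least $2^{-n}$. Hence Taylor's formula
$$G_tu-u-t^kWu=t^{k+1}R\cdot\nabla u
+\int_0^1(1-\sigma)\,u''(x+\sigma\theta_t)(\theta_t,\theta_t)\,d\sigma$$
has a right-hand side of $L^2$ norm at most
$C(t^{k+1}\|u\|_1+t^{2k}\|u\|_2)$. Divide by $t^k$, use \eqref{eqWord}, and
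take $t=h^{1/k}$. Since $k\leq r$, for small $h$ we obtain
$$\|Wu\|_0\leq C\bigl(h^{1/r-1}\mathcal{E}(u)+h^{1/r}\|u\|_1+h\|u\|_2\bigr).$$
Insert this in \eqref{eqEll}, and choose $h_0\leq1$ so small that the term
$Ch^{1/r}\|u\|_1$ is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propSub}]
Take a real $\phi\in C_0^\infty((-1,1))$ with
$\sum_{\nu\in\mathbb{Z}}\phi(\tau-\nu)^2=1$ for all $\tau\in\R$. For
$\nu\geq0$ put $\phi_\nu(\xi)=\phi(\log_2\langle\xi\rangle-\nu)$ and
$u_\nu=\phi_\nu(D)u$. Then $\sum_{\nu\geq0}\phi_\nu^2=1$, and
$2^{\nu-1}\leq\langle\xi\rangle\leq2^{\nu+1}$ on $\mathrm{supp}\,\phi_\nu$.

Apply Lemma \ref{lemFlow} to $u_\nu$ with $h=2^{-\nu}\min\{h_0,1/(4C_0)\}$.
As $\|u_\nu\|_2\leq2^{\nu+1}\|u_\nu\|_1$, the last term is absorbed, and
$$\|u_\nu\|_{1/r}\leq C2^{\nu(1/r-1)}\|u_\nu\|_1\leq C\mathcal{E}(u_\nu).$$
Squaring and summing in $\nu$ gives, by Plancherel's theorem,
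$$\|u\|_{1/r}^2\leq C\sum_\nu\mathcal{E}(u_\nu)^2\leq C\mathcal{E}(u)^2
+C\sum_j\sum_\nu\|[\phi_\nu(D),Y_j]u\|_0^2.$$
Constant fields commute with $\phi_\nu(D)$. So it only remains to check the
standard bound
\begin{equation}\label{eqComm}
\sum_\nu\|[\phi_\nu(D),aD_l]u\|_0^2\leq C\|u\|_0^2,\qquad
a\in C_0^\infty(\R^n),\quad1\leq l\leq n.
\end{equation}

The sequence $\Lambda(\xi)=(\phi_\nu(\xi))_{\nu\geq0}$ is a unit vector of
$\ell^2$, and $|d\Lambda(\xi)|_{\ell^2}\leq C/\langle\xi\rangle$. Therefore
$$|\eta|\,|\Lambda(\xi)-\Lambda(\eta)|_{\ell^2}\leq C|\xi-\eta|.$$
This follows from the mean value inequality if $|\xi-\eta|\leq|\eta|/2$, and
from $|\Lambda|_{\ell^2}=1$ otherwise. The Fourier transform of the
$\ell^2$-valued function $[\Lambda(D),aD_l]u$ is
$$(2\pi)^{-n}\int\hat a(\xi-\eta)\bigl(\Lambda(\xi)-\Lambda(\eta)\bigr)
\eta_l\,\hat u(\eta)\,d\eta.$$
Its $\ell^2$ norm is thus bounded by the convolution of $|\hat u|$ with the
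integrable function $C|\xi||\hat a(\xi)|$. Young's inequality gives
\eqref{eqComm}.
\end{proof}

\section{Examples of mixed-type operators}\label{secEx}

\subsection{Example 1}
Let $f=f(x)$ be real and smooth, with $df\neq0$ on its zero set. On
$\R_t\times\R^n_x$ consider
$$P=f(x)\sum_{j=1}^nD_{x_j}^2+D_t.$$
It has the form \eqref{eqP1} with $X_j=D_{x_j}$ for $1\leq j\leq n$,
$X_{n+1}=D_t$ and $X_0=\nabla f\cdot D_x$. Here $iX_0f=|\nabla f|^2$, and the
brackets $\{X_0,X_j\}$ are combinations of $\xi_1,\ldots,\xi_n$, so (HM1) and
(HM2) hold. Thus $P$ is $L^2$ to $L^2$ locally solvable at every point of $S$.
In \cite[Section 3.1]{FP2} the function $f$ is taken to be harmonic, which is
what (HM3) requires. This restriction is unnecessary: one may take, for
instance, $f=1-|x|^2$.

\subsection{Example 2}
In $\R^3$, for an integer $k\geq1$, let
$$P=x_3(D_1^2+x_1^{2k}D_2^2)+D_2+ie^{x_3}D_3,$$
so that $f=x_3$, $X_0=e^{x_3}D_3$, $X_1=D_1$, $X_2=x_1^kD_2$ and $X_3=D_2$.
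Then $iX_0f>0$ and $X_0$ commutes with the other $X_j$, while (HM3) fails
where $x_1=0$. Theorem \ref{thmMixed} applies with $s=1/(k+1)$ at the points
of $S$ where $x_1=0$, and with $s=1$ at the others.

\section{The Schr\"odinger-type case}\label{secSchr}

Let now $P$ be as in \eqref{eqP2}. The following is Theorem 4.2 of \cite{FP2},
proved there by a Carleman estimate with weight $e^{\lambda g}$. Lemma
\ref{lemPoinc} gives it directly.

\begin{theorem}
Suppose that near $x_0\in\Omega$ there is a smooth real function $g$ with
$X_jg=0$ for $1\leq j\leq N$ and $X_{N+1}g\neq0$. Then $P$ is $L^2$ to $L^2$
locally solvable at $x_0$.
\end{theorem}

\begin{proof}
Replacing $g$ by $\pm(g-g(x_0))$, we may assume that $g(x_0)=0$ and
$iX_{N+1}g\geq c>0$ near $x_0$. Write $P^*=A+b$, where
$A=\sum_{j=1}^NX_j^*f_jX_j+\frac12(X_{N+1}+X_{N+1}^*)$ is symmetric and $b$ is
a smooth function. For $1\leq j\leq N$ the real function $g$ commutes with
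$X_j$, hence with $X_j^*$, and so $i[A,g]=iX_{N+1}g$. On a small ball $U$
centered at $x_0$ on which $|g|\leq\delta$, Lemma \ref{lemPoinc} gives
$$\|u\|_0\leq\frac{2\delta}{c}\|Au\|_0\leq\frac{2\delta}{c}
\bigl(\|P^*u\|_0+C\|u\|_0\bigr),\qquad\forall u\in C_0^\infty(U),$$
with $C$ independent of $\delta$. For small $\delta$ this yields
\eqref{eqSolv} with $s=0$.
\end{proof}

\end{document}
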